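\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{disc}[lemma]{}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\Sph}{\mathbb S}\newcommand{\KK}{\mathcal K}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}\DeclareMathOperator{\coker}{coker}

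\title{K-theory, isotropy actions, and Tor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact, connected Lie group with torsion-free fundamental group and $H$ a closed, connected subgroup. We determine exactly when $K^*_H(G/H)$ is an exterior algebra over $RH\ox_{RG}RH$ on $\rk G-\rk H$ generators. This turns a theorem of Carlson into an equivalence, and removes its regular sequence hypothesis when $\pi_1H$ is torsion-free.

For arbitrary $H$ we show that $K_H^*(G/H)$ is isomorphic as a ring to $\Tor^{RG}(RH,RH)$ once $(\rk G-\rk H+1)!$ is inverted. The integral statement is false: at every prime, Hodgkin's spectral sequence can have nonzero differentials.
\end{abstract}

\section{Introduction}

The cohomology of a homogeneous space $G/H$ is governed by a Tor. Over $\Q$ this goes back to Cartan. If $BG$ and $BH$ have polynomial cohomology on even generators, the Eilenberg--Moore spectral sequence collapses \cite{GM}, and by work of Franz \cite{Fr} the Tor also gives the ring structure when $2$ is invertible. The counterpart in K-theory is Hodgkin's spectral sequence \cite{Ho}
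\begin{equation}\label{eq:H}
\Tor^{RG}(RH,RH')\implies K_H^*(G/H').
\end{equation}
Here and throughout, \emph{$G$ is a compact, connected Lie group with $\pi_1G$ torsion-free, $H$ and $H'$ are closed, connected subgroups, and $k$ is a subring of $\Q$.} We write $R(G;k)=RG\ox k$.

The case $H'=H$ is the isotropy action. Carlson \cite[Thm.~A]{C} showed that $K_H^*(G/H;k)$ is exterior over $\Tor_0$ under two hypotheses: $R(H;k)$ is flat over the image of $R(G;k)$, and the kernel of restriction is generated by a regular sequence. He asked whether the second can be dispensed with, and related this to the Abhyankar--Sathaye conjecture \cite[\S3]{C}, to which a counterexample has since been announced \cite{OA}. In later work, Zibrowius \cite{Z} computed the K-groups of biquotient manifolds with $\rk H+\rk H'\ge\rk G-1$. Fok \cite{Fo}, extending \cite{CF}, characterized rational equivariant formality of the isotropy action by regularity of the image of $R(G;\Q)$ at the augmentation ideal.

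Our first result gives the exact range of Carlson's formula. Let $S$ be a maximal torus of $H$ and $N$ the finite group of automorphisms of $S$ induced by $N_G(S)$.

\begin{thmx}\label{A}
Let $R$ be the image of $R(G;k)\to R(H;k)$, and put $C=R(H;k)\ox_{R(G;k)}R(H;k)$ and $c=\rk G-\rk H$. The following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] There is an isomorphism of $\Z/2$-graded $C$-algebras
\[K_H^*(G/H;k)\cong C\ox_k\Lambda[z_1,\dots,z_c]\qquad\text{with the $z_i$ odd.}\]
\item[\textup{(2)}] The ring $R(H;k)$ is flat over $R$, and $R$ is locally a complete intersection.
\item[\textup{(3)}] The group $N$ is generated by reflections, $R=R(S;k)^N$, and this ring is a complete intersection over which $R(H;k)$ is free.
\end{enumerate}
In this case the forgetful map identifies $K^*(G/H;k)$ with $k\ox_{R(G;k)}R(H;k)\ox_k\Lambda[z_1,\dots,z_c]$, and the exterior factor maps isomorphically onto the image of $K^*(G/H;k)\to K^*(G;k)$.
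\end{thmx}

Condition (3) is a K-theoretic form of the Shiga--Takahashi criterion, of the kind left open in \cite[\S5]{C}. For most subgroups of traditional interest, (2) reduces to flatness.

\begin{corollary}\label{cor}
If $\pi_1H$ is torsion-free, then \textup{(1)} holds if and only if $R(H;k)$ is flat over $R$, if and only if $R$ is regular. In particular, if $RG\to RH$ is moreover surjective, then $K_H^*(G/H)\cong RH\ox\Lambda[z_1,\dots,z_c]$ and $K^*(G/H)\cong\Lambda[z_1,\dots,z_c]$.
\end{corollary}

When these conditions fail, one still expects the answer to be the whole Tor. Away from small primes it is, with no further hypothesis on the groups.

\begin{thmx}\label{B}
Suppose $\Tor_i^{R(G;k)}\big(R(H;k),R(H';k)\big)$ vanishes for $i>d$, as it always does for $d=\rk G-\max(\rk H,\rk H')$. If $(d+1)!$ is invertible in $k$, there is an isomorphism of $\Z/2$-graded $R(H\times H';k)$-algebras
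\[K_H^*(G/H';k)\cong\Tor^{R(G;k)}\big(R(H;k),R(H';k)\big).\]
\end{thmx}

If $H$ acts freely on $G/H'$, one may take $d=\rk G-\rk H-\rk H'$ by \cite[Thm.~1]{Z}, and the theorem computes the K-theory ring of the biquotient $H\backslash G/H'$.

The statement one would most like is Theorem~\ref{B} over $\Z$, or over $\Z[1/2]$ as in cohomology. It is false, even additively, and no fixed finite set of primes can be inverted to repair it.

\begin{thmx}\label{Cthm}
Let $p$ be any prime and $k=\Z_{(p)}$. For each of the following there exist a product $G$ of unitary groups and a torus $S\le G$ with the stated property.
\begin{enumerate}
\item[\textup{(a)}] The abelian groups $K^*(G/S;k)$ and $\Tor^{RG}(\Z,RS)\ox k$ are not isomorphic.
\item[\textup{(b)}] The $RS$-modules $K_S^*(G/S;k)$ and $\Tor^{RG}(RS,RS)\ox k$ are not isomorphic, although $RG[1/p]\to RS[1/p]$ is surjective.
\end{enumerate}
In both cases \eqref{eq:H} does not collapse.
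\end{thmx}

Part (a) contradicts the integral collapse theorem for homogeneous spaces stated in \cite[Thm.~2.1]{Mi} and quoted in \cite[\S3]{C}. Theorem~\ref{B} recovers that statement away from small primes. We do not claim that the integer $(d+1)!$ is best possible.

Section~\ref{s2} collects the results we cite and introduces a connective model for $K_H^*(G/H')$. Theorems~\ref{B}, \ref{A}, and \ref{Cthm} are proved in Sections~\ref{s3}, \ref{s4}, and \ref{s5} respectively.

\section{Representation rings and ring spectra}\label{s2}

\begin{notation}
Put $A=R(G;k)$, $B=R(H;k)$, $B'=R(H';k)$, $r=\rk G$, and $s=\rk H$. Let $T\ge S$ be a maximal torus of $G$, with Weyl group $W_G$, and let $L$ be the character lattice of $S$.
\end{notation}

\begin{disc}\label{rep}
The ring $A$ is a polynomial ring tensored with a Laurent polynomial ring, on generators $\rho_1,\dots,\rho_r$, and $R(T;k)$ is free over it. The ring $B$ is finite over $A$, and holomorphic induction makes it a $B$-module summand of $R(S;k)=k[L]$. Since $R(S;k)$ has a Koszul resolution of length $r-s$ over $R(T;k)$, the $A$-module $B$ has projective dimension at most $r-s$. See \cite[\S1]{Z} for all of this. It gives the value of $d$ in Theorem~\ref{B}.
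\end{disc}

\begin{disc}\label{inv}
Let $W$ be any finite reflection group on $L$. There is a $W$-lattice $\widehat L\supseteq L$, the sum of a trivial lattice and the weight lattice of a root system with Weyl group $W$, such that $\widehat L/L$ is finite with trivial action. The ring $k[\widehat L]^W$ is polynomial tensor Laurent on generators homogeneous for the $\widehat L/L$-grading. Hence its degree-zero part $k[L]^W$ is the ring $k[M]$ of a normal affine monoid $M$. This is due to Farkas; see \cite{Lo}. Such a ring is normal and Cohen--Macaulay, as are its reductions modulo primes \cite[Ch.~6]{BH}. By Gubeladze's theorem \cite{Gu}, its finitely generated projective modules are free. All this applies to $B=k[L]^{W_H}$.

Steinberg \cite[Thm.~2.2]{St} gives a basis of $k[\widehat L]$ over $k[\widehat L]^W$ consisting of elements of $\widehat L$. Taking degree-zero parts, we see that \emph{as a $k[M]$-module, $k[L]$ is isomorphic to a direct sum of monomial ideals of $k[M]$.}
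\end{disc}

\begin{disc}\label{ci}
An ideal $J$ of a regular local ring $P$ is generated by a regular sequence if $J/J^2$ is free over $P/J$ \cite{V}, or if the first Koszul homology of a generating set is free over $P/J$ \cite[Prop.~1.4.9]{GL}. We also use that a finite ring map $R\to D$ is surjective if $D\ox_RD\to D$ is bijective.
\end{disc}

\begin{construction}
All spectra are localized so as to have coefficients in $k$. For a compact Lie group $\Gamma$, let $ku^\Gamma$ be the group completion of the topological category of unitary representations of $\Gamma$. It is an $E_\infty$-algebra over $ku$ with $\pi_*ku^\Gamma=R(\Gamma;k)[\beta]$ and $|\beta|=2$. Inverting $\beta$ gives the fixed points of equivariant K-theory. Set
\[F=F(H,H')=ku^H\ox_{ku^G}ku^{H'}.\]
The K\"unneth theorem of Hodgkin, Snaith, and McLeod, in the spectrum-level form of \cite[\S8]{MNN}, gives a ring isomorphism
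\[\pi_*F[\beta^{-1}]\cong K_G^{-*}(G/H\times G/H';k)=K_H^{-*}(G/H';k).\]
On the other hand, $F/\beta=F\ox_{ku}k$ is the derived tensor product $B\ox^{\mathbb L}_AB'$. So there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\pi_{i-2}F\xrightarrow{\ \beta\ }\pi_iF\xrightarrow{\ q\ }\Tor_i^A(B,B')\to\pi_{i-3}F\to\cdots,
\end{equation}
in which $q$ is a ring map, bijective in degrees $0$ and $1$.

For an $E_\infty$-ring $e$ and a finite list $f$ in $\pi_0e$, let $e/f$ be the tensor product over $e$ of the cofibers $e/f_i$. The elements $f_i=\rho_i\ox1-1\ox\rho_i$ form a regular sequence in $A\ox_kA$ with quotient $A$. Thus $ku^G\simeq ku^{G\times G}/f$ as a module, and by base change
\begin{equation}\label{eq:kos}
F\simeq ku^{H\times H'}/f.
\end{equation}
The cellular filtration of this module is induced from one realizing the Koszul resolution of $B$ over $A$. After $\beta$ is inverted, its spectral sequence is therefore the K\"unneth spectral sequence \eqref{eq:H} from the second page on (cf.\ \cite[\S8]{MNN}).
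\end{construction}

\begin{lemma}\label{sec}
A section of $q$ as a map of graded rings induces an isomorphism of $\Z/2$-graded $B\ox_AB'$-algebras $\Tor^A(B,B')\to K_H^*(G/H';k)$. The same holds after localizing at a prime of $A$.
\end{lemma}
\begin{proof}
Since $q$ is onto, \eqref{eq:les} breaks into short exact sequences. By induction on degree, the section extends to an isomorphism $\Tor^A(B,B')[\beta]\to\pi_*F$. Now invert $\beta$.
\end{proof}

\section{The ring structure away from small primes}\label{s3}

We use the familiar fact that at a large prime, free $E_\infty$-rings look like polynomial rings in low degrees. Assume $(d+1)!$ is invertible in $k$, and write $\tau$ for the Postnikov truncation $\tau_{\le2d}$.

\begin{lemma}\label{free}
Let $P$ be a polynomial tensor Laurent ring over $k$, and $E$ a connective $E_\infty$-ring with coefficients in $k$ such that $E\simeq\tau E$. Then homotopy classes of $E_\infty$-maps $P\to E$ correspond bijectively to ring maps $P\to\pi_0E$. The same holds for rings graded by an abelian group, if the generators of $P$ are homogeneous.
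\end{lemma}
\begin{proof}
The free $E_\infty$-ring on a class of degree $0$ is $\bigoplus_m\Sigma^\infty_+B\Sigma_m$. The stable stems and the homology of the symmetric groups have no $p$-torsion below degree $2p-3$. A prime $p$ not invertible in $k$ satisfies $p\ge d+2$, so $2p-3>2d$. Hence $\tau$ takes the free $E_\infty$-ring on finitely many classes of degree $0$ to the polynomial ring over $k$. This proves the claim for polynomial rings, graded or not. The general case follows from the universal property of localization.
\end{proof}

\begin{lemma}\label{lift}
For every compact, connected Lie group $\Gamma$ there is an $E_\infty$-map $R(\Gamma;k)\to\tau ku^\Gamma$ inducing the identity on $\pi_0$.
\end{lemma}
\begin{proof}
Write $\Gamma=\widetilde\Gamma/Z$, with $Z$ finite and central and $\widetilde\Gamma$ the product of a torus and a simply-connected group. The tensor category of representations of $\widetilde\Gamma$ is graded by the characters of $Z$. So $ku^{\widetilde\Gamma}$ is a graded $E_\infty$-ring whose part of weight zero is $ku^\Gamma$. The ring $R(\widetilde\Gamma;k)$ is polynomial tensor Laurent on irreducible, hence homogeneous, representations. Lemma~\ref{free} gives a graded map $R(\widetilde\Gamma;k)\to\tau ku^{\widetilde\Gamma}$, and we take its part of weight zero.
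\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Choose maps as in Lemma~\ref{lift} for $G$, $H$, and $H'$. The composites $A\to B\to\tau ku^H$ and $A\to\tau ku^G\to\tau ku^H$ agree on $\pi_0$, so they are homotopic by Lemma~\ref{free}. The same is true for $H'$. Choosing homotopies, we obtain a map of diagrams
\[(B\leftarrow A\to B')\longrightarrow(\tau ku^H\leftarrow\tau ku^G\to\tau ku^{H'}).\]
Its composite with truncation to $\pi_0$ is the identity, because mapping spaces between discrete rings are discrete. Pushouts of $E_\infty$-rings are relative tensor products, and $\tau$ is a left adjoint, so we get
\[\sigma\colon B\ox_A^{\mathbb L}B'\longrightarrow\tau\big(\tau ku^H\ox_{\tau ku^G}\tau ku^{H'}\big)\simeq\tau F\qquad\text{with } q\circ\sigma_*=\mathrm{id}.\]
The Tor lives in degrees $\le d$, so the product of two of its homogeneous elements has degree $\le2d$. In these degrees $\pi_*\tau F=\pi_*F$. Hence $\sigma_*$ is a ring map into $\pi_*F$ itself, and Lemma~\ref{sec} applies.
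\end{proof}

\section{The isotropy action}\label{s4}

Now take $H'=H$. Write $\KK^*=K_H^*(G/H;k)$ and $I=\ker(A\to B)$, an ideal of height $c$. Modules over $C$ are regarded as $B$-modules through the left factor. Since $\Tor_1^A(R,R)=I/I^2$, there is a natural map
\[\theta\colon C\ox_RI/I^2\to\Tor_1^A(B,B)=\pi_1F\to\KK^1.\]
We begin with a local version of Carlson's argument.

\begin{lemma}\label{loc}
Let $\mathfrak r$ be a prime of $R$ such that $R_{\mathfrak r}$ is a complete intersection and $B_{\mathfrak r}$ is flat over it. Then $\theta$ induces an isomorphism $\Lambda_C(C\ox_RI/I^2)_{\mathfrak r}\to\KK^*_{\mathfrak r}$.
\end{lemma}
\begin{proof}
Localize at $\mathfrak r$. As $A$ is regular, $I$ is then generated by a regular sequence, so $\Tor^A(R,R)=\Lambda_R(I/I^2)$. By flatness,
\[\Tor^A(B,B)=B\ox_R\Tor^A(R,R)\ox_RB=\Lambda_C(C\ox_RI/I^2).\]
This ring is generated in degrees $0$ and $1$, so $q$ is onto. It is free over $R$, so by \eqref{eq:les} and induction $\pi_*F$ has no $\Z$-torsion. Elements of $\pi_1F$ therefore square to zero. They define a ring section of $q$, and Lemma~\ref{sec} applies.
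\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}, $(3)\Rightarrow(2)\Rightarrow(1)$ and the last sentence]
The first implication is trivial. Assume (2). Lemma~\ref{loc} applies at every prime, so $\KK^*\cong\Lambda_C(C\ox_RI/I^2)$. The $R$-module $I/I^2$ is projective of rank $c$. Hence $B\ox_RI/I^2$ is free over $B$ by Gubeladze's theorem (\ref{inv}), and (1) follows.

Now $\KK^*$ is projective over $B$ and $F(1,H)=ku\ox_{ku^H}F(H,H)$, so $K^*(G/H;k)=k\ox_B\KK^*$. The image of this ring in $K^*(G;k)=\Lambda(IG/IG^2)\ox k$ is generated by the images of the $z_i$. These span the image of $I$ in $(IG/IG^2)\ox k$. The ring $B\ox\Q$ is regular at the augmentation ideal, its completion being $H^{**}(BH;\Q)$. By flatness so is $R\ox\Q$. Thus the image of $I$ has rank $c$, and the images of the $z_i$ are independent.
\end{proof}

The converse is harder because we cannot assume that \eqref{eq:H} collapses. We prove it first over $\Q$, then in codimension two, and then everywhere by a depth argument. The middle step rests on the following lemma, which holds for every pair $(G,H)$.

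\begin{lemma}\label{fib}
Let $\mathfrak p$ be a prime of $B$ of height at most $2$ containing a prime number $p$, with residue field $\kappa$. Then $B_{\mathfrak p}$ is regular and $\dim_\kappa\Tor^A(\kappa,B)=2^c\dim_\kappa(\kappa\ox_AB)$.
\end{lemma}
\begin{proof}
The ring $B/p$ is normal, hence smooth over $\F_p$ in codimension one, so $B_{\mathfrak p}$ is regular. The Tor is the Koszul homology of $r$ elements of $\kappa\ox_kB$, which generate an ideal $\mathfrak a$ with quotient $\kappa\ox_AB$. It suffices to show that at each point of $V(\mathfrak a)$ the ring $\kappa\ox_kB$ is regular and $\mathfrak a$ is generated by $s$ elements. For then the homology is locally $(\kappa\ox_AB)$ tensored with an exterior algebra on $r-s$ generators.

Replace $\kappa$ by its algebraic closure, and let $\mathbf S\le\mathbf T$ be the algebraic tori over $\kappa$ corresponding to $S\le T$. The map $A\to\kappa$ is a point $y$ of $\mathbf T/W_G$. Each point of $V(\mathfrak a)$ is the image of some $t\in\mathbf S(\kappa)$ over $y$. The values of the characters at $t$ generate a field of transcendence degree at least $s-1$ over $\F_p$. This has two consequences.

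First, $t$ lies over a point of codimension at most one in $\Spec B/p$. So $\kappa\ox_kB$ is regular at the image of $t$, and $\mathbf S$ is flat over it there. Flat local extensions preserve the minimal number of generators of an ideal. It is therefore enough to show that the fiber of $\mathbf S$ over $y$ is cut out near $t$ by $s$ equations.

Second, the characters of $\mathbf S$ trivial on $t$ form a group of rank at most one. They are thus all trivial on a subtorus $\mathbf S_0$ of codimension at most one. Let $W_t\le W_G$ be the stabilizer of $t$. For $w\in W_t$ and any character $\chi$ of $\mathbf T$, the character $\chi-w\chi$ is trivial on $t$, hence on $\mathbf S_0$. So $W_t$ fixes $\mathbf S_0$ pointwise, and $\mathbf S\to\mathbf T/W_t$ is equivariant for translation by $\mathbf S_0$.

The map $\mathbf T/W_t\to\mathbf T/W_G$ is \'etale at the image $y'$ of $t$, so near $t$ our fiber agrees with the fiber $\Phi$ of $\mathbf S$ over $y'$. Let $\mu\le\mathbf S_0$ be the finite group scheme stabilizing $y'$. Then $\Phi$ is $\mu$-stable, and $\Phi/\mu\to\mathbf S/\mathbf S_0$ is a monomorphism from a finite scheme, hence a closed immersion. Its target is smooth of dimension at most one, so $\Phi/\mu$ is locally a complete intersection. It is therefore locally cut out by $s$ equations in the torus $\mathbf S/\mu$, and so is its preimage $\Phi$ in $\mathbf S$.
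\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}, $(1)\Rightarrow(3)$]
Put $D=k[L]^N$, so that $R\subseteq D\subseteq B$.

\smallskip\noindent\emph{Step 1. The group $N$ is a reflection group, $C\ox\Q$ is torsion-free over $R$, and $R\ox\Q=D\ox\Q$.}

In this step we may take $k=\Q$. By Theorem~\ref{B}, $\Tor^A(B,B)$ is exterior over $C$ on odd elements $z_1,\dots,z_c$. Their product lies in $\Tor_{\ge c}=\Tor_c$, which by \ref{rep} is a submodule of a projective $B$-module. This product generates a copy of $C$, so $C$ is torsion-free over $B$, and hence over $R$. Also $\Tor_1$ is a summand of a free $C$-module, so it is projective.

Localize at the augmentation ideals, where $B$ and $B\ox B$ are regular. Since $\Tor_1$ is the first Koszul homology of the list $f$ in \eqref{eq:kos}, \ref{ci} shows that $C$ is there a complete intersection. It has dimension $s$ and is finite over $B$, so it is free over $B$ there. Completing, the rational Borel cohomology of $G/H$ is free over that of a point, so the isotropy action is equivariantly formal. By \cite[Thm.~C]{C}, equivariant formality implies that $N$ is a reflection group.

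If a complex point $t$ of $S$ lies in none of the proper subgroups $S_\C\cap w^{-1}S_\C$ with $w\in W_G$ and $wS\ne S$, then $W_Gt\cap S_\C\subseteq Nt$. So $\Spec D\to\Spec R$ is generically injective, hence birational, and the kernel of $D\ox_RD\to D$ is $R$-torsion. By averaging, $D$ is a $D$-module summand of $B$. Thus $D\ox_RD$ is a summand of $C$, and is torsion-free. So $D\ox_RD=D$ and $R=D$.

\smallskip\noindent\emph{Step 2. The ring $D$ is a complete intersection and $B$ is free over it.}

Return to general $k$. By \ref{inv}, $D=k[M]$, and $B$ is a summand of a direct sum of monomial ideals. The completion $\widehat D$ at a maximal ideal is a normal domain, so the completions of these ideals are indecomposable. By the Krull--Schmidt theorem, $B\ox_D\widehat D$ is a direct sum of some of them. Let $\widehat{\mathfrak b}$ be one that occurs.

By Step~1, $\widehat{\mathfrak b}\ox_{\widehat D}\widehat{\mathfrak b}\ox\Q$ is torsion-free. An ideal of a local domain with torsion-free tensor square is principal, since otherwise two members $u,v$ of a minimal generating set give a nonzero torsion element $u\ox v-v\ox u$. So $\widehat{\mathfrak b}\ox\Q$ is invertible, that is, $(D/\mathfrak b\mathfrak b^{-1})\ox_D\widehat D$ vanishes rationally. This module has no $\Z$-torsion, because $\mathfrak b\mathfrak b^{-1}$ is a monomial ideal. Hence it is zero and $\widehat{\mathfrak b}$ is free. So $B$ is projective over $D$, and free by \ref{inv}.

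Over $\Q$ we now have $\Tor_1=C\ox_RI/I^2$, with $C$ faithfully flat over $R$. Thus $(I/I^2)\ox\Q$ is projective, and $\Q[M]$ is locally a complete intersection by \ref{ci}. Write $M=\Z^b\times M_+$, where $M_+$ has no nontrivial units. The ring $\Q[M_+]$ is positively graded, so its defining ideal is generated by as many differences of monomials as its codimension. These give a presentation of the monoid $M_+$, and hence of $k[M_+]$. So $D$ is a complete intersection.

\smallskip\noindent\emph{Step 3. The rings $R$ and $D$ agree at primes of height at most $2$.}

Let $\mathfrak p$ and $\kappa$ be as in Lemma~\ref{fib}. Put $b_i=\dim_\kappa\Tor_i^B(\kappa,C)$, which is zero for $i>2$. Let $Y$ be $F_{\mathfrak p}$ modulo a regular system of parameters of $B_{\mathfrak p}$, and let $n$ be the length of $(\pi_0\oplus\pi_1)Y[\beta^{-1}]$. Since $\pi_*(Y/\beta)=\Tor^A(\kappa,B)$, the analogue of \eqref{eq:les} and Lemma~\ref{fib} give $n\le2^cb_0$.

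There is also a Koszul spectral sequence $\Tor^B(\kappa,\KK^*)\Rightarrow\pi_*Y[\beta^{-1}]$. By (1), its three columns have lengths $2^cb_i$. Its only possible differential goes from column $2$ to column $0$, so $n\ge2^c(b_0+b_1-b_2)$. Hence $b_1\le b_2$. The rank $b_0-b_1+b_2$ of $C_{\mathfrak p}$ is thus at least its number of generators $b_0$, so $C_{\mathfrak p}$ is free.

It follows that $C_{\mathfrak r}$ has no $\Z$-torsion for any prime $\mathfrak r$ of $R$ of height at most $2$. By Step~2, $D\ox_RD$ is an $R$-module summand of $C$. By Step~1, the kernel of $D\ox_RD\to D$ is $\Z$-torsion. So this kernel vanishes at $\mathfrak r$, and $R_{\mathfrak r}=D_{\mathfrak r}$.

\smallskip\noindent\emph{Step 4. We have $R=D$.}

Let $U\subseteq\Spec R$ be the open set where $R=D$. By Step~3 and the dimension formula, primes of $B$ not over $U$ have height at least $3$. By Step~2, Lemma~\ref{loc} applies over $U$, so there $\theta$ identifies $C\ox_RI/I^2$ with $\KK^1/(\KK^1)^3$. The latter is $C^c$ by (1). Base change along $C\to B$ shows that $B\ox_RI/I^2$ is a trivial bundle over the preimage of $U$.

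Write $D=A[y_1,\dots,y_m]/J$ and consider the conormal sequence
\[0\to Z\to J/J^2\to D^m\to\Omega_{D/A}\to0.\]
The module $J/J^2$ is projective by Step~2. The kernel $Z$ is independent of the presentation, so it agrees with $I/I^2$ over $U$. Tensor the sequence with the free $D$-module $B$. Then $B\ox_DZ$ is reflexive over the normal domain $B$, and trivial off a subset of codimension at least $3$, so it is free. Hence $B\ox_D\Omega_{D/A}$ has projective dimension at most $2$. It has grade at least $3$, since $B$ is Cohen--Macaulay, so it is zero.

Thus $D$ is unramified over $R$, and the diagonal is open in $\Spec(D\ox_RD)$. Its complement has no points of characteristic $0$, by Step~1. If nonempty, it would have an $\overline\F_p$-point for some $p$. This would give two elements of $\Hom(L,\overline\F_p^\times)$ that are conjugate under $W_G$ but not under $N$. An embedding of groups $\overline\F_p^\times\to\C^\times$ would produce two such complex points, contradicting Step~1. So $D\ox_RD=D$ and $R=D$. Together with Steps~1 and~2, this is (3).
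\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $B$ is regular. If it is flat over $R$, then $R$ is regular by faithfully flat descent. Conversely, a Cohen--Macaulay domain finite over a regular subring is flat over it. Regular rings are locally complete intersections, so Theorem~\ref{A} applies.
\end{proof}

\begin{example}
Neither half of (2) can be dropped.

(a) The circle $\mathrm{diag}(z,z^{-1},z^2,z^{-2})$ in $\mathrm{SU}(4)$ has an equivariantly formal isotropy action, and is noted in \cite[\S3]{C} to be beyond the method used there. Its ring $R$ is that of a plane curve. If $\zeta$ is a primitive fifth root of unity, the points $z=\zeta$ and $z=\zeta^2$ are conjugate in $G$ but not under $N$. So (3), and hence (1), fails for every $k$.

(b) Let $H=\mathrm{PSU}(4)$ and $G=\prod\mathrm U(V_i)$, where the $V_i$ generate $RH$. Then $R=B$. But $B\ox\C$ is the ring of invariants of $\mathrm{diag}(i,-1,-i)$. The group this generates has no pseudoreflections and does not lie in $\mathrm{SL}_3$, so the ring is not Gorenstein \cite[\S6.4]{BH}. Again (1) fails for every $k$.
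\end{example}

\section{The failure of collapse}\label{s5}

Fix $k=\Z_{(p)}$. We will embed the Atiyah--Hirzebruch spectral sequence of a finite complex in Hodgkin's. The way simplicial complexes arise from monomials below is borrowed from Taylor's resolution and Hochster's formula.

\begin{notation}
Let $\Gamma$ be a torus, $e=ku^\Gamma$, and $P=\pi_0e$. For a finite list $f$ in $P$, the homotopy of $(e/f)/\beta$ is the Koszul homology $H_*(f;P)$. Set
\[\Ob(f)=\coker\big(\pi_*(e/f)\to H_*(f;P)\big).\]
\end{notation}

\begin{lemma}\label{ob}
Whether $\Ob(f)$ vanishes depends only on the ideal $(f)$. If $\Ob(f)\ne0$, the cellular spectral sequence of $(e/f)[\beta^{-1}]$ does not collapse at the second page.
\end{lemma}
\begin{proof}
If $f_i\ne0$, then $\pi_1(e/f_i)=0$, so an $e$-linear self-map of $e/f_i$ is determined by its effect on the unit. Hence in all cases $f_i$ acts as zero on $e/f_i$. It follows that every $g\in(f)$ acts as zero on $e/f$, so $e/(f,g)\simeq e/f\oplus\Sigma e/f$. Comparing two generating lists with their concatenation proves the first claim.

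Let $Y_i$ be the $i$-skeleton of the cell module $e/f$. If the spectral sequence collapses, every Koszul cycle of degree $i$ lifts to $\pi_iY_i[\beta^{-1}]$. The cofiber of $Y_i\to Y_i[\beta^{-1}]$ has homotopy only in degrees $\le i-2$. So the cycle lifts to $\pi_iY_i$, and $\Ob(f)=0$.
\end{proof}

\begin{lemma}\label{len}
Suppose a spectral sequence of finitely generated modules over a Noetherian ring has finitely many columns and does not collapse at $E^2$. Then its abutment is not isomorphic to $E^2$.
\end{lemma}
\begin{proof}
Localize at a prime that is minimal in the union of the supports of the images of the $d_j$ for $j\ge2$. These images then have finite length, and are not all zero. Let $t(Q)$ be the length of the largest finite-length submodule of $Q$. Then $t(E^{j+1})\le t(E^j)-\operatorname{length}(\operatorname{im}d_j)$, and $t$ is subadditive in extensions. So $t$ of the abutment is at most $t(E^\infty)<t(E^2)$.
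\end{proof}

\begin{construction}
Let $\Delta$ be the barycentric subdivision of a triangulation of the product of two lens spaces $S^{2p+1}/(\Z/p)$. Let $u_1,u_2$ be the generators of $H^1(\Delta;\F_p)$ coming from the two factors, and $v_1,v_2$ their Bocksteins. As in Thom's classical example, the Milnor operations satisfy
\[Q_0Q_1(u_1u_2)=\pm(v_1^pv_2-v_1v_2^p)\ne0.\]
Dually, $Q_1Q_0\ne0$ on homology. So \emph{$Q_1$ is nonzero on the mod $p$ reduction of some integral homology class of $\Delta$.}

Let $\mathcal E$ consist of the singletons $\{i\}$ of vertices of $\Delta$, together with the \emph{non-edges}, the pairs of distinct vertices not joined by an edge. Since $\Delta$ is a barycentric subdivision, a set of vertices spans a simplex exactly when it contains no non-edge. Given elements $x_a$ for $a\in\mathcal E$, put $m_i=\prod_{a\ni i}x_a$ for each vertex $i$.
\end{construction}

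\begin{proposition}\label{mon}
Let $(\ell_a)_{a\in\mathcal E}$ be part of a basis of characters of $\Gamma$, let $x_a=\ell_a-1$, and let $\mathcal E'\subseteq\mathcal E$. Let $g$ be the list of all the $m_i$, together with $px_a$ and $x_a^p$ for $a\in\mathcal E'$. Then $\Ob(g)\ne0$.
\end{proposition}
\begin{proof}
Let $\Sph[x]=\Sigma_+^\infty\mathbb N^{\mathcal E}$ and $X=\Sph[x]/g$. In an $E_2$-ring with even homotopy, any class of degree $0$ is the image of the generator under an $E_2$-map from $\Sigma^\infty_+\mathbb N$ \cite[Prop.~3.15]{ABM}. Multiplying such maps in the $E_\infty$-ring $e$ gives an $E_2$-map $\Sph[x]\to e$ with $x_a\mapsto\ell_a-1$. Extension of scalars along an $E_2$-map is monoidal, so $e/g\simeq e\ox_{\Sph[x]}X$. As $P$ is flat over $k[x]$,
\[\Ob(g)\cong P\ox_{k[x]}O,\qquad\text{where } O=\coker\big(ku_*X\to H_*(X;k)\big).\]
The spectrum $X$ splits by weights in $\mathbb N^{\mathcal E}$, and $O$ is a finitely generated graded $k[x]$-module. If $O\ne0$, then $O/(p,x)O$ is a nonzero quotient of $\Ob(g)$. So it suffices to show $O\ne0$.

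Let $X'=\Sph[x]/(m_i)_i$, and consider the summands $X'_{\mathbf 1}\to X_{\mathbf 1}$ of weight $(1,\dots,1)$. The first has one cubical cell $[0,1]^\sigma$ for each set $\sigma$ of vertices such that $\prod_{i\in\sigma}m_i$ is square-free. These $\sigma$ are the simplices of $\Delta$, including the empty one. The face $t_i=0$ of such a cell is the cell of $\sigma\setminus\{i\}$, and the faces $t_i=1$ are collapsed to the basepoint. The union of the cubes is the cone on $\Delta$, and the collapsed part is its base. Hence $X'_{\mathbf 1}\simeq\Sigma^\infty\Sigma\Delta$.

The mod $p$ chain complex of $X$ is the Koszul complex of $g$ over $\F_p[x]$. The generators belonging to the $x_a^p$ do not occur in weight $(1,\dots,1)$, and those belonging to the $px_a$ have zero differential. So $H_*(X'_{\mathbf 1};\F_p)\to H_*(X;\F_p)$ is split injective. Therefore $Q_1$ is nonzero on the reduction of some class in $H_*(X;k)$. This class does not come from $ku_*X$, because $Q_1$ annihilates the generator of $H^0(ku;\F_p)$.
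\end{proof}

It remains to realize these ideals by subgroups. For virtual representations $\xi_j$ of $\Gamma$, let $\langle\xi_1,\xi_2,\dots\rangle$ be the ideal of $R\Gamma$ generated by all $\lambda^n\xi_j$ with $n\ge1$.

\begin{lemma}\label{lam}
The ideal $\langle\xi_1,\xi_2,\dots\rangle$ depends only on the ideal $(\xi_1,\xi_2,\dots)$. In the notation of Proposition~\ref{mon}, $\langle x_a\rangle=(x_a)$, $\langle m_i\rangle=(m_i)$, and $\langle px_a\rangle=(px_a,x_a^p)$.
\end{lemma}
\begin{proof}
We have $\lambda_t(\xi+\eta)=\lambda_t(\xi)\lambda_t(\eta)$, and $\lambda_t(\ell\xi)=\lambda_{\ell t}(\xi)$ for a character $\ell$. So the $\xi$ with $\lambda_t(\xi)\equiv1$ modulo a given ideal themselves form an ideal. This proves the first claim.

If $x_a$ divides $\xi$, then $\xi$ vanishes on $\ker\ell_a$. So do the $\lambda^n\xi$, which are therefore divisible by $x_a$. The $x_a$ are distinct primes of a factorial ring, so this gives $\langle x_a\rangle$ and $\langle m_i\rangle$. Finally, $\lambda_t(px_a)=(1+x_au)^p$, where $u=t/(1+t)$.
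\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
Let $S=\mathrm U(1)^{\mathcal E}$, with basic characters $t_a$. In each case we give a jointly faithful list of representations $V$ of $S$, and embed $S$ in $G=\prod\mathrm U(V)$.

(a) Take $\Gamma=S$ and $\ell_a=t_a$. The list consists of the $p$-fold sums $pt_a$ and, for each vertex $i$, an actual representation $V_i$ congruent to $m_i$ modulo $pRS$. For $F(1,S)$, the list $f$ of \eqref{eq:kos} generates $\langle V-\dim V\rangle_V$. The difference $V_i-\dim V_i-m_i$ lies in $p\cdot IS=(px_a)_a$. So by Lemma~\ref{lam}, $(f)$ is generated by the list $g$ of Proposition~\ref{mon} with $\mathcal E'=\mathcal E$.

(b) Abbreviate $t_{\{i\}}$ to $t_i$. For each vertex $i$, choose a sum $U_i$ of monomials in the non-edge characters that is congruent modulo $p$ to $\prod(t_a-1)$, the product being over the non-edges $a\ni i$. The list consists of the $t_a$ for non-edges $a$, the $pt_i$, and the $t_iU_i$. These and their duals generate $RS[1/p]$, which gives the asserted surjectivity.

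Mark characters of the second factor of $S\times S$ by a bar. For $F(S,S)$, the list $f$ generates $\langle V-\bar V\rangle_V$. Put $\ell_a=t_a$ for non-edges and $\ell_{\{i\}}=t_i/\bar t_i$. The differences $V-\bar V$ generate the same ideal as the elements $t_a/\bar t_a-1$ for non-edges, the $px_{\{i\}}$, and the $m_i$. So by Lemma~\ref{lam}, $(f)$ is generated by the $t_a/\bar t_a-1$ and the list $g$ with $\mathcal E'$ the set of singletons. The quotient of $ku^{S\times S}$ by the $t_a/\bar t_a-1$ is $ku^\Gamma$, where $\Gamma$ is the subtorus they define. The $\ell_a$ are part of a basis of characters of $\Gamma$, so the quotient by the whole list is the module $e/g$ of Proposition~\ref{mon}.

In both cases, Proposition~\ref{mon} and Lemma~\ref{ob} show that \eqref{eq:H} does not collapse. Now apply Lemma~\ref{len}, over $k$ in case (a) and over $R(S;k)$ in case (b).
\end{proof}

\begin{thebibliography}{MNN}\small
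\bibitem[ABM]{ABM} C.~Ausoni, H.~\"O.~Bay{\i}nd{\i}r, T.~Moulinos, \emph{Adjunction of roots, algebraic K-theory and chromatic redshift}, arXiv:2211.16929.
\bibitem[BH]{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Univ.\ Press, 1993.
\bibitem[C]{C} J.~D.~Carlson, \emph{K-theory and formality}, arXiv:1810.09685.
\bibitem[CF]{CF} J.~D.~Carlson, C.-K.~Fok, \emph{Equivariant formality of isotropy actions}, J.~London Math.\ Soc.\ 97 (2018).
\bibitem[Fo]{Fo} C.-K.~Fok, \emph{Equivariant formality and representation theory}, arXiv:2609.00448.
\bibitem[Fr]{Fr} M.~Franz, \emph{The cohomology rings of homogeneous spaces}, J.~Topol.\ 14 (2021).
\bibitem[GL]{GL} T.~H.~Gulliksen, G.~Levin, \emph{Homology of local rings}, Queen's Papers in Pure and Appl.\ Math.\ 20, 1969.
\bibitem[GM]{GM} V.~K.~A.~M.~Gugenheim, J.~P.~May, \emph{On the theory and applications of differential torsion products}, Mem.\ Amer.\ Math.\ Soc.\ 142 (1974).
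\bibitem[Gu]{Gu} J.~Gubeladze, \emph{Anderson's conjecture and the maximal monoid class over which projective modules are free}, Math.\ USSR-Sb.\ 63 (1989).
\bibitem[Ho]{Ho} L.~Hodgkin, \emph{The equivariant K\"unneth theorem in K-theory}, Lecture Notes in Math.\ 496, 1975.
\bibitem[Lo]{Lo} M.~Lorenz, \emph{Multiplicative invariant theory}, Springer, 2005, Ch.~6; see also arXiv:math/9901119.
\bibitem[Mi]{Mi} H.~Minami, \emph{K-groups of symmetric spaces I}, Osaka J.~Math.\ 12 (1975), 623--634.
\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann, J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv.\ Math.\ 305 (2017).
\bibitem[OA]{OA} OpenAI, \emph{An explicit noncoordinate polynomial with affine three-space zero fibre}, preprint, github.com/openai/math, 2026.
\bibitem[St]{St} R.~Steinberg, \emph{On a theorem of Pittie}, Topology 14 (1975).
\bibitem[V]{V} W.~V.~Vasconcelos, \emph{Ideals generated by R-sequences}, J.~Algebra 6 (1967).
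\bibitem[Z]{Z} M.~Zibrowius, \emph{An extension of Steinberg's theorem to biquotient pairs of subgroups}, arXiv:2305.02010.
\end{thebibliography}

\end{document}
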